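\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A Calabi--Markus theorem for anti-self-dual Einstein metrics]{A Calabi--Markus theorem for anti-self-dual Einstein metrics in neutral signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact, geodesically complete, anti-self-dual Einstein four-manifold of neutral signature is Ricci-flat. Nothing is assumed about the anti-self-dual Weyl curvature, and completeness is needed only for null geodesics. The result follows from a singularity theorem: if the scalar curvature is non-zero, then every $\alpha$-surface which stays in a compact set has an incomplete null geodesic in its closure. The proof rests on a theorem about foliations by complete affine surfaces. We also exhibit complete anti-self-dual Einstein manifolds with non-zero scalar curvature and infinite fundamental group, and we determine which of the Einstein metrics associated to projective surfaces are complete.
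\end{abstract}
\maketitle

\section{Introduction}

A metric on an oriented four-manifold is anti-self-dual (ASD) Einstein if its trace-free Ricci curvature and its self-dual Weyl curvature both vanish. In Riemannian signature there are compact examples with scalar curvature of either sign. In neutral signature $(2,2)$ the equations are not elliptic, and solutions with non-zero scalar curvature depend on arbitrary functions. For instance, Dunajski and Mettler~\cite{DM} attach one to every projective surface, see also~\cite{CGGV}. Their manifolds are never compact, and the basic global question is whether any solution with non-zero scalar curvature can be. The purpose of this article is to answer this question for geodesically complete metrics. In Corollary~\ref{cor:compact} we obtain:
\begin{quote}
\emph{A compact ASD Einstein four-manifold of neutral signature whose null geodesics are complete is Ricci-flat.}
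\end{quote}
Both curvature hypotheses are needed. The difference of a round metric and a hyperbolic metric is a complete Einstein metric with non-zero scalar curvature on the product of $S^2$ with a surface of higher genus. The difference of two unit round metrics on $S^2\times S^2$ is complete and conformally flat, but not Ricci-flat.

For metrics of constant curvature the statement goes back to Calabi and Markus~\cite{CM} and Wolf~\cite{Wolf}: only a finite group can act properly discontinuously by isometries on the non-compact model space. Kobayashi~\cite{Kob} determined the reductive homogeneous spaces which behave in this way. They include the two other symmetric examples, $\mathrm{SL}(3,\R)/\mathrm{GL}(2,\R)$ and $\mathrm{SU}(1,2)/\mathrm{U}(1,1)$. Beyond the symmetric case, the results known to us require extra structure or a special curvature tensor. Petean~\cite{Pet} studied compact indefinite K\"ahler--Einstein surfaces, and Kamada~\cite{Kam} the hyperk\"ahler ones. Brozos-V\'azquez, Garc\'ia-R\'io, Gilkey and V\'azquez-Lorenzo~\cite{BGGV} showed that a compact neutral Jordan--Osserman four-manifold is Ricci-flat or has constant curvature. These three papers do not assume completeness. Our result does, but it allows the Weyl curvature and the holonomy to be arbitrary.

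The argument of Calabi and Markus cannot be adapted to this generality, because its conclusion becomes false. In \S\ref{sec:nut} we give complete examples with non-zero scalar curvature whose fundamental group is that of a closed hyperbolic surface. We use Penrose's $\alpha$-surfaces instead. They are the leaves of a foliation of a circle bundle over the manifold, and the Einstein condition makes them flat affine surfaces. If the scalar curvature is non-zero, the leaves carry a globally defined vector field of divergence one (Proposition~\ref{prop:field}). The main step, Theorem~\ref{theo:foliation}, shows that no such vector field can exist on a compact union of complete affine surfaces. Its proof combines a comparison of ellipses, in the spirit of Carri\`ere~\cite{Car}, with a winding number argument reminiscent of Benz\'ecri's theorem~\cite{Ben} on closed affine surfaces. We arrive at Theorem~\ref{theo:main}, which says that a single $\alpha$-surface trapped in a compact set already forces an incomplete null geodesic.

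Compact indefinite manifolds need not be complete, and we have not been able to remove the completeness hypothesis. Whether there is an incomplete compact example with non-zero scalar curvature is not decided here.

The last section is devoted to examples, and includes a completeness criterion for the metrics of~\cite{DM}. An Appendix explains what the method would require in higher dimensions.

\section{Preliminaries}

\subsection{Anti-self-duality}
All manifolds and tensor fields are smooth. Let $(M,g)$ be a connected oriented four-manifold with a metric of signature $(2,2)$ and Levi-Civita connection $\nabla$. Our convention for the curvature is
\[
R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]},
\]
and we write the scalar curvature as $12\kappa$. The Hodge operator splits the bivectors as $\Lambda^2=\Lambda^+\oplus\Lambda^-$. The restriction of the curvature operator to $\Lambda^+$ is the sum of $\kappa\,\mathrm{Id}$, of the self-dual Weyl curvature $C_+:\Lambda^+\to\Lambda^+$, and of the trace-free Ricci curvature, which maps $\Lambda^+$ to $\Lambda^-$. If $g$ is ASD Einstein, then $\kappa$ is constant and only the first summand survives. Thus
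\begin{equation}\label{eq:curv}
R(X,Y)Z=\kappa\left(g(Y,Z)X-g(X,Z)Y\right)\qquad\text{whenever }X\wedge Y\in\Lambda^+,
\end{equation}
for all vectors $Z$.

A geodesic is \emph{complete} if its affine parameter ranges over all of $\R$. We call $g$ \emph{null complete} if every maximal null geodesic is complete.

\subsection{Foliations by affine surfaces}\label{sec:affine}
Let $F$ be a manifold and $\D\subset TF$ an integrable subbundle of rank two. Suppose that each leaf of $\D$ carries a flat torsion-free connection $\nabla$, whose coefficients in foliation charts are smooth functions on $F$. We call $(F,\D,\nabla)$ a \emph{foliation by affine surfaces}. The divergence of a section $Y$ of $\D$ is the function
\[
\dv Y=\tr\left(\nabla Y:\D\to\D\right).
\]
In affine coordinates on a leaf this is the ordinary divergence.

For $v\in\D_p$ let $\gamma_v$ be the geodesic with initial velocity $v$ in the leaf through $p$. If it is defined on $[0,1]$, we write
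\[
P_v:\D_p\to\D_{\gamma_v(1)}
\]
for the parallel transport along it. Since geodesics and parallel transport are given by smooth ordinary differential equations on $F$, the set of such $v$ is open in $\D$ and $P_v$ depends continuously on $v$.

A leaf is \emph{complete} if all of its geodesics are. The universal cover of a complete leaf is affinely isomorphic to $\R^2$, see~\cite{AM}.

\subsection{The foliation by $\alpha$-surfaces}\label{sec:alpha}
An \emph{$\alpha$-plane} is a totally null two-plane $\Pi\subset T_xM$ with $\Lambda^2\Pi\subset\Lambda^+$. It satisfies $\Pi^\perp=\Pi$. The $\alpha$-planes form a circle bundle $F\to M$. Let $\D_\Pi\subset T_\Pi F$ be the horizontal lift of $\Pi$. We identify $\D_\Pi$ with $\Pi$.

We need Penrose's theorem~\cite{Pen} in the following form. \emph{If $C_+=0$, then $\D$ is integrable, and the projection $F\to M$ restricts on each leaf to a totally geodesic immersion.} A proof for smooth neutral metrics is in~\cite[\S3]{LM}, where the opposite orientation is used. The images of the leaves are the \emph{$\alpha$-surfaces}.

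The Levi-Civita connection therefore induces a torsion-free connection on each leaf, and the geodesics of this connection project to null geodesics of $g$ with the same affine parameter. If $g$ is also Einstein, the right hand side of~\eqref{eq:curv} vanishes for $X,Y,Z\in\Pi$, so the induced connection is flat. Hence every ASD Einstein manifold gives rise to a foliation by affine surfaces $(F,\D,\nabla)$.

\section{From Einstein metrics to expanding vector fields}

The affine structure of an $\alpha$-surface does not see the scalar curvature. The latter appears when one parallel transports vectors transverse to the surface.

Call an endomorphism $\tau$ of $TM$ a \emph{polarisation} if $\tau^2=\mathrm{Id}$, if $\tau$ preserves $g$, and if $g(\cdot,\tau\cdot)$ is positive definite. Every Riemannian metric $g_+$ on $M$ determines one. Indeed, write $g=g_+(A\cdot,\cdot)$ and take $\tau=A|A|^{-1}$.

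\begin{prop}\label{prop:field}
Let $(M,g)$ be a neutral ASD Einstein manifold with $\kappa\neq0$. Each polarisation $\tau$ determines a smooth section $Y$ of $\D\to F$ with
\[
\dv Y=1.
\]
The section $Y$ is invariant under all orientation preserving isometries which preserve $\tau$.
\end{prop}

\begin{proof}
For an $\alpha$-plane $\Pi$, the plane $\tau\Pi$ is totally null and complementary to $\Pi$. Given a local frame $(e_1,e_2)$ of $\D$, there is thus a unique local frame $(f_1,f_2)$ of the bundle $\Pi\mapsto\tau\Pi$ such that
\[
g(e_i,f_j)=\delta_{ij},\qquad g(f_i,f_j)=0.
\]
Using the pull-back of the Levi-Civita connection to $F$, we define a one-form $b$ along the leaves, and a section $Y$ of $\D$, by
\begin{equation}\label{eq:defY}
b=g(\nabla f_1,f_2)=-g(\nabla f_2,f_1),\qquad Y=\frac1\kappa\left(b(e_1)\,e_2-b(e_2)\,e_1\right).
\end{equation}
Change the frame $(e_1,e_2)$ by a matrix-valued function $B$. Then $(f_1,f_2)$ changes by the inverse transpose of $B$. The derivatives of $B$ do not enter the new form $b$, because $g(f_i,f_j)=0$. So $b$ is multiplied by $(\det B)^{-1}$, while $e_1\wedge e_2$ is multiplied by $\det B$. Since $\kappa Y$ is the contraction of $b$ with $e_1\wedge e_2$, the section $Y$ is globally defined. The invariance is clear from the construction.

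To find the divergence we work on one leaf, and let $e_1,e_2$ be the coordinate vector fields of an affine chart. They are parallel and they commute. It follows that $g(\nabla f_1,e_j)=0$, so $\nabla f_1$ takes values in $\Pi^\perp=\Pi$. As $g(\nabla f_1,f_1)=0$, we get $\nabla f_1=b\otimes e_2$, and hence
\[
R(e_1,e_2)f_1=db(e_1,e_2)\,e_2.
\]
On the other hand, \eqref{eq:curv} gives $R(e_1,e_2)f_1=-\kappa\, e_2$. Therefore $db(e_1,e_2)=-\kappa$, and
\[
\dv Y=\frac1\kappa\left(e_2(b(e_1))-e_1(b(e_2))\right)=-\frac1\kappa\, db(e_1,e_2)=1.\qedhere
\]
\end{proof}

\section{Complete affine planes}

A complete affine plane has many vector fields of divergence one. In this section we show that none of them is bounded when the plane covers a leaf of a compact family of complete leaves. The difficulty is that the bound refers to a norm which varies from point to point, and whose unit ball may grow and turn very quickly in affine coordinates.

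\subsection{Uniform families of norms}
Let $x\mapsto|\cdot|_x$ be a continuous family of Euclidean norms on $\R^2$, indexed by the points $x\in\R^2$. We call it \emph{uniform} if for every $C>0$ there is a constant $\lambda(C)\geq1$ such that
\begin{equation}\label{eq:uniform}
|y-x|_x\leq C\quad\Longrightarrow\quad \lambda(C)^{-1}|u|_x\leq|u|_y\leq\lambda(C)\,|u|_x\quad\text{for all }u\in\R^2.
\end{equation}
We denote the unit ball of $|\cdot|_x$ by $E_x=\{v\in\R^2:|v|_x\leq1\}$.

\begin{prop}\label{prop:ellipse}
For every uniform family of norms and every $\varepsilon\in(0,1)$ there is a solid ellipse $D$, centred at the origin, such that
\[
E_x\subset\varepsilon D\qquad\text{for all }x\in D.
\]
\end{prop}

We will not obtain $D$ by dilating a fixed ellipse. Its shape is found by a topological argument.

Choose linear coordinates in which $|\cdot|_0$ is the standard norm $|\cdot|$, and identify $\R^2$ with $\C$. For a positive definite symmetric matrix $S$ put
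\[
\|u\|_S=|S^{-1}u|,\qquad D_S=\{u:\|u\|_S\leq1\}.
\]
Fix $\varepsilon$. We say that a vector $v$ is \emph{$S$-long} if $\|v\|_S>\varepsilon$ and $v\in E_x$ for some $x\in D_S$. Our task is to find an $S$ for which there are no $S$-long vectors. The first step is to see that, when $D_S$ has large area, all of them point in roughly the same direction.

\begin{lem}\label{lem:cross}
There is a constant $\delta_0$ with the following property. If $\det S>\delta_0$ and if $v$ and $w$ are $S$-long, then the lines spanned by $S^{-1}v$ and $S^{-1}w$ meet at an angle smaller than $\pi/4$.
\end{lem}

\begin{proof}
Let $v\in E_x$ and $w\in E_y$ be $S$-long, where $x,y\in D_S$, and suppose that the angle lies in $[\pi/4,\pi/2]$. We will bound $\det S$.

Every vector $u$ can be written as $u=av+bw$, and the assumption on the angle gives
\[
\|av\|_S\leq\sqrt2\,\|u\|_S,\qquad\|bw\|_S\leq\sqrt2\,\|u\|_S.
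\]
As $\|v\|_S$ and $\|w\|_S$ exceed $\varepsilon$, we conclude that
\begin{equation}\label{eq:coeff}
|a|,\,|b|\leq\sqrt2\,\varepsilon^{-1}\|u\|_S.
\end{equation}
Apply this to $u=y-x$, for which $\|u\|_S\leq2$. The lines $x+\R v$ and $y+\R w$ meet at the point $z=x+av=y-bw$, and
\[
|z-x|_x\leq3/\varepsilon,\qquad|z-y|_y\leq3/\varepsilon,\qquad\|z\|_S\leq1+2\sqrt2<4.
\]
By~\eqref{eq:uniform}, the first two inequalities imply that both $|v|_z$ and $|w|_z$ are at most $\lambda(3/\varepsilon)$. Using~\eqref{eq:coeff} again, now for an arbitrary vector $u$, we obtain
\[
|u|_z\leq c\,\|u\|_S,\qquad\text{where }c=3\varepsilon^{-1}\lambda(3/\varepsilon).
\]
In particular $|0-z|_z\leq4c$. So~\eqref{eq:uniform} applies to the pair of points $z$ and $0$, and yields
\[
|u|=|u|_0\leq c\,\lambda(4c)\,\|u\|_S\qquad\text{for all }u.
\]
Both eigenvalues of $S$ are therefore at most $c\,\lambda(4c)$, and we may take $\delta_0=\left(c\,\lambda(4c)\right)^2$.
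\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ellipse}]
Fix $\delta>\delta_0$, and let $\mathcal S$ be the space of positive definite symmetric matrices of determinant $\delta$. It is diffeomorphic to a plane. Assume, for a contradiction, that $S$-long vectors exist for every $S\in\mathcal S$.

For $v\neq0$ consider the unit complex number
\[
q_S(v)=\frac{(S^{-1}v)^2}{|S^{-1}v|^2}.
\]
Squaring doubles angles, so Lemma~\ref{lem:cross} says that
\begin{equation}\label{eq:half}
\Re\left(q_S(w)\,\overline{q_S(v)}\right)>0\qquad\text{for all $S$-long vectors }v,w.
\end{equation}
We average over the $S$-long vectors. With $t_+=\max(t,0)$, define $f:\mathcal S\to\C$ by
\[
f(S)=\int_{|p|\leq1}\int_{\R^2}\left(1-|w|_{Sp}\right)_+\left(\|w\|_S-\varepsilon\right)_+\,q_S(w)\;dw\,dp.
\]
The integrand is continuous in $(S,p,w)$, and its support is bounded locally uniformly in $S$. Hence $f$ is continuous.

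The product of the two weights is non-zero only if $w$ is $S$-long. It is positive on a non-empty open set: if $v\in E_{Sp}$ is $S$-long, then it is positive at $(p,tv)$ for $t$ slightly smaller than $1$. It now follows from~\eqref{eq:half} that
\begin{equation}\label{eq:f}
\Re\left(f(S)\,\overline{q_S(v)}\right)>0\qquad\text{for all $S$-long vectors }v.
\end{equation}
In particular $f$ has no zeros.

Let $S_\theta\in\mathcal S$ be the matrix with eigenvalue $\delta$ on $e^{i\theta}$ and eigenvalue $1$ on $v_\theta=ie^{i\theta}$. For $0\leq\theta\leq\pi$ these matrices form a closed loop. The vector $v_\theta$ lies in $E_0$ and has $\|v_\theta\|_{S_\theta}=1>\varepsilon$, so it is $S_\theta$-long. Moreover
\[
q_{S_\theta}(v_\theta)=-e^{2i\theta}.
\]
By~\eqref{eq:f}, the loop $\theta\mapsto f(S_\theta)$ is homotopic in $\C\setminus\{0\}$ to $\theta\mapsto-e^{2i\theta}$, and so has winding number one. This is impossible, since $\mathcal S$ is simply connected and $f$ has no zeros.

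Thus some $S\in\mathcal S$ has no $S$-long vectors, and $D=D_S$ is the required ellipse.
\end{proof}

\begin{col}\label{cor:div}
Let $Y$ be a $C^1$ vector field on $\R^2$ such that $|Y(x)|_x$ is bounded for some uniform family of norms. Then $\inf\dv Y\leq0$.
\end{col}

\begin{proof}
Suppose that $|Y(x)|_x\leq C$ and $\dv Y\geq c>0$. Given $\varepsilon\in(0,1)$, let $D_S$ be as in Proposition~\ref{prop:ellipse}. On the unit disc, the vector field $p\mapsto S^{-1}Y(Sp)$ has divergence at least $c$ and standard length at most $C\varepsilon$. The divergence theorem gives $\pi c\leq2\pi C\varepsilon$, which is false for small $\varepsilon$.
\end{proof}

\subsection{Compact families of complete leaves}
We allow a group of symmetries in the next statement. The reader interested only in compact manifolds may take it to be trivial.

\begin{theo}\label{theo:foliation}
Let $(F,\D,\nabla)$ be a foliation by affine surfaces, let $Y$ be a section of $\D$, and let $G$ be a group of diffeomorphisms of $F$ which preserves $\D$, $\nabla$, $Y$ and a Euclidean metric on $\D$. Let $K\subset F$ be a non-empty union of leaves of the form $K=G\cdot K_0$, with $K_0$ compact. If all leaves in $K$ are complete, then
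\[
\inf_K\,\dv Y\leq0.
\]
\end{theo}

\begin{proof}
Write $|\cdot|$ for the invariant norm on $\D$. By completeness, the parallel transport $P_v$ of \S\ref{sec:affine} is defined for every $v\in\D|_K$. For $C>0$ the set
\[
\{v\in\D|_{K_0}:|v|\leq C\}
\]
is compact, so on this set the operator norms of $P_v$ and $P_v^{-1}$ are bounded by a constant $\lambda(C)$. By invariance the same bound holds over all of $K$. Likewise $|Y|$ is bounded on $K$.

Take any leaf $L\subset K$ and an affine covering map $\R^2\to L$. Pull back $Y$ and the norm to $\R^2$. Constant vector fields on $\R^2$ are parallel, and the segment from $x$ to $y$ covers a geodesic $\gamma_v|_{[0,1]}$ with $|v|=|y-x|_x$. The bound on $P_v^{\pm1}$ is therefore precisely the condition~\eqref{eq:uniform}. Corollary~\ref{cor:div} shows that $\inf_L\dv Y\leq0$.
\end{proof}

\section{Incompleteness of trapped $\alpha$-surfaces}

We now return to Einstein metrics and prove the main result.

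\begin{theo}\label{theo:main}
Let $(M,g)$ be an ASD Einstein manifold of neutral signature with non-zero scalar curvature. If an $\alpha$-surface $\Sigma$ is contained in a compact subset of $M$, then the closure of $\Sigma$ contains an incomplete maximal null geodesic.

More generally, let a Lie group $G$ act properly on $M$ by orientation preserving isometries. If the image of $\Sigma$ in $M/G$ is relatively compact, then the closure of $G\cdot\Sigma$ contains an incomplete maximal null geodesic.
\end{theo}

\begin{proof}
The first claim is the case where $G$ is trivial. A proper action preserves a Riemannian metric~\cite{Pal}, and hence a polarisation $\tau$. The induced action on $F$ then preserves the foliation by affine surfaces of \S\ref{sec:alpha}, the Euclidean metric $g(\cdot,\tau\cdot)$ on $\D$, and the section $Y$ of Proposition~\ref{prop:field}.

Let $L\subset F$ be the leaf which projects to $\Sigma$, and let $K$ be the closure of $G\cdot L$. It is $G$-invariant and, being the closure of a union of leaves, it is a union of leaves. By hypothesis, the closure of $G\cdot\Sigma$ lies in $G\cdot M_0$ for some compact set $M_0\subset M$. The fibres of $F\to M$ are circles, so the part $K_0$ of $K$ lying over $M_0$ is compact, and $K=G\cdot K_0$.

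Since $\dv Y=1$, Theorem~\ref{theo:foliation} shows that some leaf in $K$ contains an incomplete maximal geodesic. Its projection is a null geodesic of $g$ in the closure of $G\cdot\Sigma$. This projection is maximal as well. Indeed, parallel transport of the $\alpha$-plane along an extension of it would extend the geodesic in the leaf.
\end{proof}

\begin{col}\label{cor:compact}
A compact, null complete, ASD Einstein four-manifold of neutral signature is Ricci-flat.
\end{col}

\begin{proof}
If the scalar curvature were non-zero, Theorem~\ref{theo:main} would apply to every $\alpha$-surface.
\end{proof}

In Riemannian signature the four-sphere, the complex projective plane and the K3 surface carry ASD Einstein metrics for a suitable orientation. Combining Corollary~\ref{cor:compact} with a theorem of Kamada, we find that they have no complete neutral counterparts.

\begin{col}
A compact, null complete, ASD Einstein four-manifold of neutral signature has infinite fundamental group.
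\end{col}

\begin{proof}
By Corollary~\ref{cor:compact} we have $\kappa=0$, so the bundle $\Lambda^+$ is flat. If the fundamental group were finite, the universal cover would be compact and would have a parallel frame of $\Lambda^+$, that is, a neutral hyperk\"ahler structure. By~\cite{Kam}, see also~\cite[\S6.3]{DW}, a compact neutral hyperk\"ahler four-manifold is a complex torus or a primary Kodaira surface. Neither is simply connected.
\end{proof}

The version of Theorem~\ref{theo:main} with symmetries excludes compact orbifold quotients as well as complete metrics on Lie groups.

\begin{col}
Let $(M,g)$ be a null complete ASD Einstein manifold of neutral signature with non-zero scalar curvature. Then no Lie group acts on $M$ properly, cocompactly and by isometries. In particular, every left-invariant neutral ASD Einstein metric with non-zero scalar curvature on a four-dimensional Lie group is null incomplete.
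\end{col}

\begin{proof}
Pass to the subgroup of orientation preserving elements, which has index at most two, and apply Theorem~\ref{theo:main}. A Lie group acts properly and transitively on itself.
\end{proof}

\begin{rmk}
The proof of Theorem~\ref{theo:main} uses the completeness of all leaves in the closure of $L$, and not only that of $L$ itself. This is what makes the constants in~\eqref{eq:uniform} independent of the point. The radial vector field on $\R^2$ has divergence two and is bounded for the norms $|u|_x=|u|/(1+|x|)$, so Corollary~\ref{cor:div} fails without uniformity.
\end{rmk}

\section{Examples}

\subsection{A trapped $\alpha$-surface}
Consider the quadric
\[
Q=\{(x,y,z)\in\R^2\times\R^2\times\R:x\cdot y+z^2=1\}
\]
with the metric induced by the quadratic form $x\cdot y+z^2$. It is neutral and has constant curvature one. We orient $Q$ so that the totally null plane $\{y=0,\ z=1\}$ is an $\alpha$-surface. The isometry
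\[
(x,y,z)\mapsto(2x,\,y/2,\,z)
\]
generates a free and proper action of $\Z$ on the open set $\{x\neq0\}$. In the quotient, this $\alpha$-surface becomes a torus. So trapped $\alpha$-surfaces do occur, even in constant curvature. The incomplete geodesics predicted by Theorem~\ref{theo:main} are the images of the rays through $x=0$.

\subsection{The Einstein metrics of projective surfaces}
Let $\nabla$ now be a torsion-free connection on a surface $N$, with Christoffel symbols $\Gamma^k_{ij}$ and Ricci tensor $R_{ij}$. In canonical coordinates on $T^*N$, the metric
\begin{equation}\label{eq:DM}
g_\nabla=d\xi_i\odot dx^i+\left(\xi_i\xi_j-\Gamma^k_{ij}\xi_k+R_{(ij)}\right)dx^i\odot dx^j
\end{equation}
is ASD Einstein with non-zero scalar curvature, and up to isometry it depends only on the projective class of $\nabla$, see~\cite{DM}. Along an affinely parametrised maximal geodesic $\gamma(s)$ of $\nabla$, consider the equation
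\begin{equation}\label{eq:hill}
f''+\Ric(\gamma',\gamma')\,f=0.
\end{equation}
We say that $\nabla$ is \emph{projectively complete} if, for every $\gamma$, the zeros of the non-zero solutions of~\eqref{eq:hill} accumulate at both ends of the domain of $\gamma$.

\begin{prop}\label{prop:DM}
The following are equivalent: $g_\nabla$ is geodesically complete; $g_\nabla$ is null complete; $\nabla$ is projectively complete.
\end{prop}

\begin{proof}
Let $(x(t),\xi(t))$ be a geodesic of $g_\nabla$, let $c$ be the squared norm of its velocity, and put $u=\xi_i\dot x^i$. The Euler--Lagrange equations for $\xi$, and the constancy of $c$, read
\begin{equation}\label{eq:geo}
\nabla_t\dot x=2u\,\dot x,\qquad\dot u-u^2+\Ric(\dot x,\dot x)=c.
\end{equation}
Once $x(t)$ and $u(t)$ are known, the Euler--Lagrange equations for $x$ are linear inhomogeneous equations of second order for $\xi(t)$. So the geodesic extends as far as the solution of~\eqref{eq:geo} does.

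If $\dot x$ vanishes somewhere, then $x$ is constant and $\xi$ is affine in $t$, so the geodesic is complete. Otherwise $x(t)=\gamma(s(t))$ for a geodesic $\gamma$ of $\nabla$, with $\dot s>0$ and $\ddot s=2u\dot s$. Regard $w=\sqrt{\dot s}$ as a function of $s$. Then~\eqref{eq:geo} becomes
\begin{equation}\label{eq:erm}
w''+\Ric(\gamma',\gamma')\,w=c\,w^{-3},\qquad t=\int w^{-2}ds,
\end{equation}
and all initial values of $w>0$ and $w'$ occur for each $c$. Let $f_1,f_2$ be solutions of~\eqref{eq:hill} with Wronskian one. The solutions of~\eqref{eq:erm} are given by $w^2=q(f_1,f_2)$, where $q$ is a quadratic form of determinant $c$.

Suppose that $\nabla$ is projectively complete, and consider an end of the maximal interval on which $q(f_1,f_2)>0$. If this end is interior to the domain of $\gamma$, then the smooth function $w^2$ vanishes there and $t$ diverges. If not, the polar angle $\vartheta$ of $(f_1,f_2)$ is unbounded towards this end. Since
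\[
|dt|=\frac{|d\vartheta|}{q(\cos\vartheta,\sin\vartheta)},
\]
again $t$ diverges. Hence $g_\nabla$ is complete.

Conversely, suppose that a solution $f$ of~\eqref{eq:hill} is positive near the forward end of some $\gamma$. If $\int f^{-2}ds$ converges there, take $w=f$. If it diverges, take the solution $w=f\int f^{-2}ds$, for which $\int w^{-2}ds$ converges. In both cases $w$ solves~\eqref{eq:erm} with $c=0$, and $x(t)$ reaches the end of $\gamma$ in finite time. The corresponding null geodesic is incomplete.
\end{proof}

The Levi-Civita connection of any metric of positive curvature on $S^2$ is projectively complete, by Sturm's comparison theorem. Thus $T^*S^2$ carries complete ASD Einstein metrics with non-zero scalar curvature which depend on an arbitrary function of two variables. The hypotheses of completeness and non-zero scalar curvature in Theorem~\ref{theo:main} therefore impose no symmetry or rigidity by themselves.

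\subsection{Complete metrics with infinite fundamental group}\label{sec:nut}
The following metrics are neutral relatives of the $\mathrm{U}(2)$-invariant Riemannian metrics in~\cite{Ped,CS}. The round sphere there is replaced by a hyperbolic surface whose metric is taken with a minus sign. Our interest is in their completeness.

Let $(N,g_N)$ be a closed oriented surface of curvature $-1$. Its unit tangent bundle carries a complex one-form $\sigma$ and a real one-form $\rho$ with
\[
g_N=|\sigma|^2,\qquad d\sigma=i\rho\wedge\sigma,\qquad d\rho=-\tfrac i2\,\sigma\wedge\bar\sigma.
\]
Fix an integer $k\geq2$, and for $r\geq k$ set
\[
y=1-2r+Cr^2,\qquad h=Cr^2-r,\qquad C=\frac{2k-1}{k^2}.
\]
Then $h>0$, the function $y$ is positive apart from a simple zero at $r=k$, and $dy/dr=2h/r$.

\begin{prop}
The expression
\begin{equation}\label{eq:nut}
g=\frac{h}{r^2y}\,dr^2+\frac{r^2y}{h}\,\rho^2-h\,g_N
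\end{equation}
defines a geodesically complete neutral ASD Einstein metric with non-zero scalar curvature on the total space of the complex line bundle $TN^{\otimes k}$.
\end{prop}

\begin{proof}
The circle bundle of $TN^{\otimes k}$ is the quotient of the unit tangent bundle by $\Z_k$, and $k\rho$ has period $2\pi$ on its fibres. Put $r=k+R^2$. The first two terms of~\eqref{eq:nut} take the form
\[
a(R^2)\,dR^2+b(R^2)\,R^2(k\rho)^2,
\]
where $a,b$ are smooth and $a(0)=b(0)=2/k$. Hence $g$ extends smoothly across the zero section.

For $r>k$ we have $g=|\theta^1|^2-|\theta^2|^2$, where
\[
\theta^1=\frac{\sqrt h}{r\sqrt y}\,dr+i\,\frac{r\sqrt y}{\sqrt h}\,\rho,\qquad\theta^2=\sqrt h\,\sigma.
\]
The forms $\alpha=(1-r)\rho$ and $\beta=\sqrt y\,\sigma$ are the components of an $\mathfrak{su}(1,1)$-connection, whose curvature has the components
\[
d\alpha+\tfrac i2\,\beta\wedge\bar\beta=-\tfrac i2\left(\theta^1\wedge\bar\theta^1-\theta^2\wedge\bar\theta^2\right),\qquad d\beta-i\alpha\wedge\beta=\theta^1\wedge\theta^2.
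\]
For a suitable orientation, the first of these forms and the real and imaginary parts of the second make up a standard frame of $\Lambda^+$. The Bianchi identity says that the resulting metric connection on $\Lambda^+$ is torsion-free, so it is the one induced by the Levi-Civita connection. Its curvature is a non-zero constant multiple of the identity of $\Lambda^+$. This means that $g$ is ASD Einstein with non-zero scalar curvature; compare~\cite{FKP}.

It remains to prove completeness. The Hamiltonian of the geodesic flow is
\[
\frac{r^2y}{h}\,p_r^2+\frac{h}{r^2y}\,p_\rho^2-\frac{|p_\sigma|^2}{h},
\]
where $p_r,p_\rho,p_\sigma$ are the momenta for the coframe $dr,\rho,\sigma$. The function $|p_\sigma|^2$ is invariant under fibre rotations and independent of $r$ and $p_r$, so it is a first integral. Thus $h^2g_N(\dot\gamma,\dot\gamma)$ is constant along each geodesic $\gamma$. By continuity this also holds for geodesics which meet the zero section.

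The metric $g_+=g+2h\,g_N$ is Riemannian. It is complete, since $N$ is compact and its radial part is asymptotic to $dr^2/r^2$. As $h$ is bounded away from zero,
\[
g_+(\dot\gamma,\dot\gamma)=g(\dot\gamma,\dot\gamma)+2h\,g_N(\dot\gamma,\dot\gamma)
\]
is bounded along $\gamma$. Hence $\dot\gamma$ stays in a compact set on bounded intervals, and $\gamma$ is complete.
\end{proof}

These manifolds have fundamental group $\pi_1(N)$. So the finiteness of the fundamental group, which is how~\cite{CM,Wolf} exclude compact quotients, fails once the Weyl curvature is allowed to be non-zero. The non-existence of compact quotients survives, by Corollary~\ref{cor:compact}.

\appendix

\section{The problem in higher dimensions}

The analogue of a neutral ASD Einstein metric in dimension $4n$ is a para-quaternionic K\"ahler metric, whose $\alpha$-surfaces are replaced by totally null submanifolds of dimension $2n$. One would therefore like to have Theorem~\ref{theo:foliation} for leaves of any dimension. We have used the dimension of the leaves in Lemma~\ref{lem:cross}, where two lines which are not parallel had to meet, and we do not know a substitute for this.

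Such a generalisation would have a notable consequence, even for a foliation with a single leaf. Let $B$ be a compact connected manifold with a complete flat torsion-free connection. The adjoint of the operator $\dv:\Gamma(TB)\to C^\infty(B)$ is, up to sign, the covariant derivative on densities, which has injective symbol. If $B$ had no non-zero parallel density, then $\dv$ would be onto, and $B$ would carry a vector field of divergence one. So Theorem~\ref{theo:foliation} in higher dimensions would imply that $B$ has a parallel density, which is one direction of the conjecture of Markus discussed in~\cite{Car}. From this point of view, Theorem~\ref{theo:foliation} is a foliated version of that direction in dimension two.

\end{document}
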